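\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\SeqIn}{\textsc{Seq-IC-LCS}}
\newcommand{\SeqEx}{\textsc{Seq-EC-LCS}}
\newcommand{\StrIn}{\textsc{Str-IC-LCS}}
\newcommand{\StrEx}{\textsc{Str-EC-LCS}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\wt}{\mathsf{wt}}
\DeclareMathOperator{\pos}{\mathsf{pos}}
\DeclareMathOperator{\gain}{\mathsf{gain}}
\DeclareMathOperator{\Sub}{\mathsf{sub}}
\DeclareMathOperator{\Path}{\mathsf{path}}
\newcommand{\tx}{\mathtt{x}}
\newcommand{\ty}{\mathtt{y}}
\newcommand{\tf}{\mathtt{f}}

\begin{document}

\title{Constrained Longest Common Subsequences: Tight Bounds for
Substring and Subsequence Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

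\begin{abstract}
For strings $X$ and $Y$ of lengths $n$ and $m$ and a pattern $P$ of length $r$,
the four constrained LCS problems ask for a longest common subsequence of $X$
and $Y$ that includes or excludes $P$, as a substring or as a subsequence. For
three of them, the best known worst-case bound has been $O(nmr)$. We show that
excluding a substring takes only $O(nm\log r)$ time. In contrast, for $m=n$ and
every polynomial relation between $r\le n$ and $n$, including or excluding a
subsequence requires time $(n^2r)^{1-o(1)}$, even over a fixed alphabet, unless
the strong exponential time hypothesis (SETH) fails. Under SETH, this determines
the time exponent of all four problems.
\end{abstract}

\section{Introduction}

A \emph{subsequence} of a string is obtained by deleting arbitrary letters, and
a \emph{substring} by deleting a prefix and a suffix. A \emph{longest common
subsequence} (LCS) of $X$ and $Y$ is a longest string $Z$ that is a subsequence
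of both. In the \emph{constrained} LCS problems, we are also given a pattern
$P$, and we maximise $|Z|$ over the common subsequences that
\begin{itemize}
\item contain $P$ as a subsequence (\SeqIn),
\item do not contain $P$ as a subsequence (\SeqEx),
\item contain $P$ as a substring (\StrIn), or
\item do not contain $P$ as a substring (\StrEx).
\end{itemize}
For example, let $X=\mathtt{acbab}$, $Y=\mathtt{cacba}$ and $P=\mathtt{ab}$. The
only LCS is $\mathtt{acba}$, and it is optimal for \SeqIn{} and \StrEx. The
string $\mathtt{cba}$ is optimal for \SeqEx, and $\mathtt{aba}$ is optimal for
\StrIn. Throughout, $n=|X|$, $m=|Y|$ and $r=|P|$.

\textbf{Motivation.} An unconstrained LCS ignores what is already known about
the two strings. When biological sequences are compared, one may want the result
to retain a known motif, or to avoid a misleading one. For this reason,
Tsai~\cite{Tsai} introduced \SeqIn, and Chen and Chao~\cite{CC} added the other
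three problems. Each can be solved in $O(nmr)$ time by running an automaton for
the constraint along the usual $n\times m$ table. The basic question is whether
the factor $r$ is necessary.

\textbf{Related Work.} Tsai's algorithm takes $O(n^2m^2r)$ time. It was improved
to $O(nmr)$ by Chin et al.~\cite{Chin} and by Arslan and
E\u{g}ecio\u{g}lu~\cite{AE}. The same bound is known for \SeqEx~\cite{CC} and
for \StrEx~\cite{Wang}. Only for \StrIn{} has the factor $r$ been removed, by
Deorowicz~\cite{Deo}.

Yamada et al.~\cite{Yamada} call for faster algorithms for the three remaining
problems. For \StrEx{} with $m\le n$, alphabet $\Sigma$ and optimum $L$, they
achieve $O(n|\Sigma|+(L+1)(m-L+1)r)$ time, which is still cubic in the worst
case. Yonemoto et al.~\cite{Yonemoto} extend the algorithm for \SeqIn{} to
labelled graphs, and note that any speed-up would be a major improvement already
for strings. To our knowledge, the only lower bound for any of the four problems
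is the quadratic one inherited from LCS~\cite{ABV,BK}.

\textbf{Our Contribution.} We answer the question for all three remaining
problems. The following table gives the resulting bounds for $m=n$, where the
lower bounds assume SETH.

\begin{center}
\begin{tabular}{lll}
problem & upper bound & lower bound\\ \hline
\StrIn & $O(n^2)$ \cite{Deo} & $n^{2-o(1)}$ \cite{ABV,BK}\\
\StrEx & $O(n^2\log r)$ (Theorem~\ref{thm:upper}) & $n^{2-o(1)}$ \cite{ABV,BK}\\
\SeqIn & $O(n^2r)$ \cite{Chin,AE} & $(n^2r)^{1-o(1)}$ (Theorem~\ref{thm:lower})\\
\SeqEx & $O(n^2r)$ \cite{CC} & $(n^2r)^{1-o(1)}$ (Theorem~\ref{thm:lower})
\end{tabular}
\end{center}

Thus the exponent depends on whether $P$ is read as a substring or as a
subsequence, and not on whether it is included or excluded. Our algorithm rests
on two combinatorial facts about strings that avoid a substring. They allow us
to keep only $O(\log r)$ of the $r$ automaton states in each cell of the table.
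The two lower bounds come from one reduction, in which progress in $P$ is traded
against the length of the solution. Sections~\ref{sec:upper}
and~\ref{sec:lower} explain the ideas and their sources, and the appendices
contain the complete proofs.

\section{Preliminaries}

Let $[k]=\{1,\ldots,k\}$. We write $w[i]$ for the $i$-th letter of $w$ and
$w[i..j]$ for the substring from position $i$ to position $j$, which is empty if
$i>j$. An \emph{occurrence} of $P$ always means an occurrence as a substring,
and a string without one is \emph{$P$-free}. A \emph{run} is a maximal substring
that repeats a single letter. It is \emph{interior} if it is neither the first
nor the last run. A \emph{border} of $w$ is a string that is both a prefix and a
suffix of $w$. We use the word RAM, and we read $\log r$ as $1$ if $r=1$.

\textbf{Periods.} A number $p\ge1$ is a \emph{period} of $w$ if $w[i]=w[i+p]$
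whenever both sides are defined. We need four standard facts. The first is due
to Fine and Wilf~\cite{FW}, and the last follows from the other three.
\begin{itemize}
\item[(P1)] A string of length at least $p+q-1$ with periods $p$ and $q$ has
period $\gcd(p,q)$.
\item[(P2)] If $w$ has period $p$, and a substring of length at least $p$ has a
period $g$ that divides $p$, then $w$ has period $g$.
\item[(P3)] If two substrings with period $g$ share at least $g$ positions,
their union has period $g$.
\item[(P4)] If a prefix of $w$ with period $p$ and a suffix of $w$ with period
$q$ share at least $p+q-1$ positions, then $w$ has period $\gcd(p,q)$.
\end{itemize}

\textbf{Hypotheses.} An instance of $3$-OV consists of three sets
$A,B,C\subseteq\{0,1\}^d$ of $N$ vectors each. The task is to decide whether
some triple $(a,b,c)\in A\times B\times C$ is \emph{orthogonal}, i.\,e.,
satisfies $a[i]\,b[i]\,c[i]=0$ for all $i\in[d]$. The \emph{$3$-OV hypothesis}
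states that this is impossible in time $O(N^{3-\epsilon}\poly(d))$, for every
$\epsilon>0$. It follows from SETH~\cite{IP} by the reduction of
Williams~\cite{Williams}; see also~\cite{ABV}.

\section{Excluding a Substring}\label{sec:upper}

Our first result replaces the factor $r$ in the bound of~\cite{Wang} by
$\log r$. It holds for arbitrary alphabets. The full proof is in
Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
\StrEx{} can be solved deterministically in $O(nm\log r)$ time.
\end{theorem}

\begin{proof}[Proof Sketch]
The \emph{state} of a $P$-free string $u$ is the length of the longest prefix of
$P$ that is a suffix of $u$. This is the state of the Knuth--Morris--Pratt
automaton~\cite{KMP}. For each pair of prefixes of $X$ and $Y$, the algorithm
of~\cite{Wang} stores the best length for each of the $r$ states. We discard
almost all of these entries, for two reasons.

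First, among partial solutions of equal length, $O(\log r)$ suffice. The states
from which a given continuation creates an occurrence of $P$ form a subtree of
one tree together with a root path of another. This lets us select $O(\log r)$
states that together admit the same continuations as the whole set
(Lemma~\ref{lem:rep}).

Second, only four lengths matter. If $P$ has at least $120$ runs, the
concatenation of two $P$-free strings can be made $P$-free by deleting three
letters (Lemma~\ref{lem:delete}). Hence a prefix of an optimal solution is at
most three letters shorter than the best partial solution in its cell.

The second fact fails for patterns such as $P=\mathtt{a}^r$. For patterns with
fewer than $120$ runs, we use a different dynamic program, which appends a whole
run at a time and takes $O(nm)$ time (Lemma~\ref{lem:few}).
\end{proof}

The selected states form a representative family, a notion that goes back to
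Monien~\cite{Monien}. Occurrences of $P$ in the concatenation of a prefix and a
suffix of $P$ were analysed by Gawrychowski~\cite{Gaw} and Pissis~\cite{Pissis}.
Our Lemma~\ref{lem:block} restates an observation from the latter paper.
Ben-Eliezer et al.~\cite{BKR} show how to destroy an occurrence, without
creating a new one, by \emph{substituting} a letter. Lemma~\ref{lem:delete}
needs a counterpart for deletions.

If $P$ consists of a letter that does not appear in $X$, then \StrEx{} is the
ordinary LCS problem. The lower bound of~\cite{ABV,BK} therefore gives the
following.

\begin{corollary}
Unless SETH fails, the bound of Theorem~\ref{thm:upper} for $m=n$ cannot be
improved to $O(n^{2-\epsilon})$ for any $\epsilon>0$.
\end{corollary}

We do not know whether the factor $\log r$ can be removed.

\section{Including or Excluding a Subsequence}\label{sec:lower}

For subsequence constraints, the known dynamic programs are essentially optimal
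for all pattern lengths. The full proof is in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $0<\alpha\le1$ and $\epsilon>0$. Unless the $3$-OV hypothesis fails, neither
\SeqIn{} nor \SeqEx{} can be solved in time $O(n^{2+\alpha-\epsilon})$ on the
instances with $|X|,|Y|\le n$ and $|P|\le n^\alpha$. This holds even over an
alphabet of size $11$.
\end{theorem}

\begin{proof}[Proof Sketch]
We encode $A$ in $X$, $B$ in $Y$, and about $N^\alpha$ vectors of $C$ in $P$,
with one block per vector. While reading a solution $Z$, we embed $P$ into it
greedily. The \emph{gain} of a piece of $Z$ is its length plus the number of
letters of $P$ that it consumes. For exclusion, we subtract this number instead.

Long separators make it optimal to align the blocks of $X$ with consecutive
blocks of $Y$, at an offset of our choice. An aligned pair of blocks, for
vectors $a$ and $b$, can stay idle, which has gain $G$ and consumes nothing of
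$P$. It can also consume the next block of $P$, say for the vector $c$. This has
gain $G+1$ if $(a,b,c)$ is orthogonal, and no other choice has gain above $G$.
Dummy blocks at both ends of $X$ encode the zero vector, and consume any block
of $P$ with gain exactly $G$. So every triple can be brought together without
loss, and the optimum exceeds a known threshold if and only if some triple is
orthogonal.
\end{proof}

Weighted letters and padded separators are standard tools for LCS lower
bounds~\cite{ABV,BK}. Absorbing the pattern by zero vectors before and after the
witness is a device used by Day et al.~\cite{Day} for subsequence matching with
gap constraints. What is specific to our problems is the gain, and the gadgets
that balance it at every position of $P$.

Theorem~\ref{thm:lower} also shows that the cubic algorithm of~\cite{Yonemoto}
for labelled graphs is conditionally optimal up to subpolynomial factors. We
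leave open whether the theorem holds for binary strings.

\appendix

\section{Full Proofs for Section~\ref{sec:upper}}\label{app:upper}

We assume $r\le\min\{n,m\}$, since otherwise the constraint has no effect. We
can then afford $O(r^2+(n+m)r)$ time for preprocessing. This suffices to look up
every letter of $X$ and $Y$ in $P$, and to tabulate the length $\delta(k,a)$ of
the longest prefix of $P$ that is a suffix of $P[1..k]\,a$.

States range over $\{0,\ldots,r-1\}$. If $u$ is $P$-free and has state $k$, then
$uz$ is $P$-free if and only if $P[1..k]\,z$ is. In particular, $ua$ is $P$-free
if and only if $\delta(k,a)<r$, and its state is then $\delta(k,a)$.

\subsection{Representative States}

We say that $c\in[r]$ \emph{blocks} the state $k$ if $P$ occurs in
$P[1..k]\,P[c+1..r]$. For a $P$-free string $z$, let $c(z)$ be the least $c$ for
which $P[c+1..r]$ is a prefix of $z$. An occurrence in $P[1..k]\,z$ uses letters
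of both parts, and its piece inside $z$ is a suffix of $P$. Hence $P[1..k]\,z$
is $P$-free if and only if $c(z)$ does not block $k$. Define the sets of states
\begin{align*}
\Sub(c)&=\{k \mid P[1..c]\text{ is a suffix of }P[1..k]\},\\
\Path(c)&=\{k \mid P[k+1..r]\text{ is a prefix of }P[c+1..r]\}.
\end{align*}

\begin{lemma}\label{lem:block}
The states blocked by $c$ are exactly those in $\Sub(c)\cup\Path(c)$.
\end{lemma}

\begin{proof}
Let $w=P[1..k]\,P[c+1..r]$. Then $k\in\Sub(c)$ means that $P$ is a suffix of
$w$, and $k\in\Path(c)$ means that $P$ is a prefix of $w$. Suppose that $P$
occurs in $w$ with $e\ge1$ letters before it and $e'\ge1$ letters after it. Then
$e+e'=k-c$, the prefix $P[1..k]$ has period $e$, and the suffix $P[c+1..r]$ has
period $e'$. They share $e+e'$ positions of $P$. By (P4), $P$ has period
$\gcd(e,e')$, which divides $k-c$. So $k\in\Path(c)$.
\end{proof}

Let $q(k)$ be the smallest period of $P[k+1..r]$. The \emph{class} of the state
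$k$ is the pair $(q(k),\,k\bmod q(k))$. Let $h=1+\lfloor\log_{3/2}r\rfloor$.

\begin{lemma}\label{lem:class}
(1) Every set $\Path(c)$ meets at most $h$ classes.\\
(2) If $k<k'<k''$ lie in one class and $c$ blocks $k$ and $k'$, then $c$ blocks
$k''$.
\end{lemma}

\begin{proof}
(1) This is the classical grouping of borders into arithmetic progressions. The
elements $k_0<k_1<\cdots$ of $\Path(c)$ correspond to the non-empty borders of
$P[c+1..r]$. So $k_{i+1}=k_i+q(k_i)$ and $q(k_{i+1})\le q(k_i)$. If equality
holds, the class does not change. Otherwise $r-k_{i+1}<2q(k_i)$, or else (P1)
and (P2) would give $P[k_i+1..r]$ a period smaller than $q(k_i)$. Thus every
change of class yields $r-k_{i+1}<\frac23(r-k_i)$.

(2) Let $q=q(k)$. The string $P[k''+1..r]$ is a prefix of both $P[k+1..r]$ and
$P[k'+1..r]$. So if $k$ or $k'$ is in $\Path(c)$, then so is $k''$. Otherwise,
$k,k'\in\Sub(c)$ by Lemma~\ref{lem:block}. Then $P[k-c+1..k']$ has the border
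$P[1..c]$, and hence the period $k'-k$. Its suffix $P[k+1..k']$ has period $q$,
which divides $k'-k$. By (P2) and (P3), all of $P[k-c+1..r]$ has period $q$.
Therefore $P[k''-c+1..k'']=P[k-c+1..k]=P[1..c]$, i.\,e., $k''\in\Sub(c)$.
\end{proof}

\begin{lemma}\label{lem:rep}
Given a set $K$ of states, we can compute in $O(|K|)$ time a subset $K'$ of size
at most $4h+2$ with the following property. For every string $z$, if
$P[1..k]\,z$ is $P$-free for some $k\in K$, then it is $P$-free for some
$k\in K'$.
\end{lemma}

\begin{proof}
Arrange the states in a tree, where the parent of $k\ge1$ is the length of the
longest proper border of $P[1..k]$. Then $\Sub(c)$ is the subtree of $c$, or
empty if $c=r$. So it is an interval of the preorder. The preorder and the
classes are computed during preprocessing.

Let $K_1$ consist of the two smallest states of $K$ from each class. Let $K'$
consist of the first $2h+1$ and the last $2h+1$ states of $K_1$ in preorder.
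(In both steps, we keep all states if there are fewer.) This takes $O(|K|)$
time, using an array indexed by classes and linear-time selection.

Suppose that $c$ does not block all of $K$. By Lemma~\ref{lem:class}(2), it does
not block some $k\in K_1$. If $k\in K'$, we are done. Otherwise, $k$ lies
outside the interval $\Sub(c)$, and hence so do the first $2h+1$ or the last
$2h+1$ states of $K_1$. By Lemma~\ref{lem:class}(1), at most $2h$ of them are in
$\Path(c)$. So one of them is not blocked.
\end{proof}

\subsection{Three Deletions Suffice}

In this subsection, $P$ has $t\ge120$ runs, and $\mu=\lceil t/2\rceil$. Fix an
occurrence of $P$ in a string $w$, and shift the indices of $w$ so that this
occurrence is $w[1..r]$. Consider an interior run $P[p'..p]$. Deleting any one
of its letters from $w$ gives the same string. We call the run \emph{safe} if no
occurrence of $P$ in this string contains both $w[p'-1]$ and $w[p+1]$.

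\begin{lemma}\label{lem:safe}
One of the runs numbered $\mu-9,\ldots,\mu+9$ is safe.
\end{lemma}

\begin{proof}
After the deletion, only $r-1$ letters of $w[1..r]$ remain. So an offending
occurrence starts before position $1$ or ends after position $r$. If it starts
at position $1-\sigma$ with $\sigma\ge1$, we call the run \emph{left-unsafe with
shift $\sigma$}. Regarding $w[p]$ as the deleted letter, we then have
\begin{equation}\label{eq:left}
w[1-\sigma..p-1]=P[1..\sigma+p-1],\qquad \sigma+p\le r,\qquad
P[\sigma+p]=w[p+1]\ne P[p].
\end{equation}
Thus $P[1..\sigma+p-1]$ has period $\sigma$, but $P[1..\sigma+p]$ does not. In
particular, $\sigma$ determines $p$. Symmetrically, if an offending occurrence
ends at position $r+\sigma'$ with $\sigma'\ge1$, the run is \emph{right-unsafe},
and $P[p'+1-\sigma'..r]$ has period $\sigma'$.

\textbf{The two kinds of unsafe runs are separated.} Suppose that a left-unsafe
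run ends at $p$, and that a right-unsafe run starts at some $p'\le p$. Then
$P[1..\sigma+p-1]$ and $P[p'+1-\sigma'..r]$ share at least $\sigma+\sigma'-1$
positions. By (P4), $P$ has period $\sigma$, which
contradicts~\eqref{eq:left}. Consequently, none of the runs $\mu-9,\ldots,\mu$
is right-unsafe, or none of the runs $\mu,\ldots,\mu+9$ is left-unsafe.

At least $\mu-10$ runs precede the first group, and at least $\mu-10$ runs
follow the second. Reversing all strings if necessary, it thus suffices to prove
the following. If ten consecutive interior runs are preceded by a prefix $F$ of
$P$ with at least $t/2-10$ runs, then at most nine of them are left-unsafe.

Choose a shift for each left-unsafe run among the ten. Let
$\sigma_1<\cdots<\sigma_s$ be these shifts, let $p_1,\ldots,p_s$ be the last
positions of the corresponding runs, and put $\sigma_0=0$. By~\eqref{eq:left},
each string $F_i=w[1-\sigma_i..|F|]$ is a prefix of $P$. Hence $F_{i-1}$ is a
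border of $F_i$, and $F_i$ has the period $d_i=\sigma_i-\sigma_{i-1}$. Call
$i\in[s]$ \emph{long} if $d_i>|F|/2$, and \emph{short} otherwise.

\textbf{At most four indices are long.} Let
$B_i=w[1-\sigma_i..-\sigma_{i-1}]=P[1..d_i]$. If $i$ is long, then $F$ is a
prefix of $B_iB_i$. So $B_i$ has at least $t/4-5$ runs, and thus at least
$t/4-6\ge t/5$ pairs of adjacent distinct letters. The $B_i$ are disjoint
substrings of $F_s$, which has fewer than $t$ such pairs.

\textbf{At most five indices are short.} Let $q$ be the smallest period of $F$,
and let $P[1..\beta]$ be the longest prefix of $P$ with period $q$. Let $i$ be
short. Since $F$ has period $d_i\le|F|/2$, (P1) shows that $q$ divides $d_i$.
By (P2), $F_i$ has period $q$. It also has period $\sigma_i$ and length at least
$\sigma_i+q$, so $q$ divides $\sigma_i$ by (P1). By (P2) again,
$P[1..\sigma_i+p_i-1]$ has period $q$. As $P[\sigma_i+p_i]\ne P[p_i]$, we get
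$\sigma_i+p_i-1=\beta$. Hence $p_i\le\beta$ and $p_i\equiv\beta+1\pmod q$.

Now let $i$ and $j$ be short with $p_i<p_j$. Then $P[p_i+1..p_j]$ lies inside
$P[1..\beta]$ and has length at least $q$. It therefore contains every letter of
$F$, and is not a single run. So the runs of short indices are pairwise
non-adjacent, and there are at most five of them among ten consecutive runs.
\end{proof}

\begin{lemma}\label{lem:delete}
If $P$ has at least $120$ runs and $u$ and $z$ are $P$-free, then $uz$ can be
made $P$-free by deleting at most three letters.
\end{lemma}

\begin{proof}
Suppose that $P$ occurs in a string $w$, and that all occurrences start inside a
substring $J$ with at most $s$ runs. Index $w$ so that the leftmost occurrence
is $w[1..r]$. We may assume that $J$ starts at position $1$. Take the safe run
$P[p'..p]$ from Lemma~\ref{lem:safe}, and delete $w[p']$.

By safety, every occurrence in the new string corresponds to an old one that
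ends before position $p$ or starts after position $p'$. The former would lie to
the left of the leftmost occurrence. So all remaining occurrences start in the
part of $J$ after position $p'$. This part is empty or has at most
$s-(\mu-10)$ runs.

In $uz$, every occurrence contains the last letter of $u$. So all occurrences
start inside the leftmost one, and we can begin with $s=t$. Since
$3(\mu-10)\ge t$, no occurrence survives three steps.
\end{proof}

\subsection{Patterns With Few Runs}

\begin{lemma}\label{lem:few}
If $P$ has $t$ runs, then \StrEx{} can be solved in $O(t^2nm)$ time.
\end{lemma}

\begin{proof}
Let $R_1,\ldots,R_t$ be the runs of $P$. The \emph{type} of a $P$-free string
$w$ is the pair $(a,e)$ defined as follows. The number $e\in\{0,\ldots,t-1\}$ is
the largest one for which $R_1\cdots R_e$ is a suffix of $w$. The letter $a$ is
the last letter of $w$; we put $a=\bot$ if $w$ is empty or this letter is not in
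$P$. There are $O(t)$ types, since $e\ge1$ determines $a$. The type also
determines all $e'<t$ for which $R_1\cdots R_{e'}$ is a suffix of $w$.

Appending a letter that is not in $P$ keeps $w$ $P$-free and gives type
$(\bot,0)$. Now append $b^x$, where $x\ge1$ and $b\ne a$ is a letter of $P$.
\begin{itemize}
\item $P$ occurs in $wb^x$ if and only if $R_1\cdots R_{t-1}$ is a suffix of $w$
and $R_t$ is a prefix of $b^x$.
\item For $e'\ge2$, the string $R_1\cdots R_{e'}$ is a suffix of $wb^x$ if and
only if $R_1\cdots R_{e'-1}$ is a suffix of $w$ and $R_{e'}=b^x$.
\item $R_1$ is a suffix of $wb^x$ if and only if it is a suffix of $b^x$.
\end{itemize}
So, for a fixed type $\tau'$ of $w$ and a fixed $b$, the values of $x$ split
into $O(t)$ intervals. On each interval, $wb^x$ always contains $P$, or it is
always $P$-free of the same type $\tau$. In the second case, we call
$(\tau',I,\tau)$ a \emph{transition} for $b$, where $I$ is the interval.

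Let $D_\tau(i,j)$ be the maximum length of a $P$-free common subsequence of
$X[1..i]$ and $Y[1..j]$ of type $\tau$, or $-\infty$ if there is none. For $i=0$
or $j=0$, only the empty string is available. Otherwise, $D_\tau(i,j)$ is the
maximum of $D_\tau(i-1,j)$, of $D_\tau(i,j-1)$ and, if $X[i]=Y[j]=b$, of the
best length of such a subsequence ending in $b$.

If $b$ is not in $P$, this last value is $1+\max_{\tau'}D_{\tau'}(i-1,j-1)$ for
$\tau=(\bot,0)$, and $-\infty$ for the other types. If $b$ is in $P$, let
$i_1<i_2<\cdots$ and $j_1<j_2<\cdots$ be the positions of $b$ in $X$ and $Y$,
and let $i=i_f$ and $j=j_g$. The last run $b^x$ can be embedded as far to the
right as possible. So the value is the maximum, over the transitions
$(\tau',I,\tau)$ for $b$, of
\[
\max_{x\in I,\ x\le\min\{f,g\}}
\bigl(D_{\tau'}(i_{f-x+1}-1,\ j_{g-x+1}-1)+x\bigr).
\]
Fix $b$, the transition and the difference $g-f$. Substituting $y=f-x+1$ turns
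this expression into $f+1$ plus the maximum of
$D_{\tau'}(i_y-1,\,j_{y+g-f}-1)-y$ over a window of values $y\le f$. The terms
do not depend on $f$, and the window moves right as $f$ grows. We fill the table
row by row, and maintain each window maximum in constant amortised time with a
monotone queue. There are $O(t^2)$ transitions per cell. The answer is
$\max_\tau D_\tau(n,m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
By Lemma~\ref{lem:few}, we may assume that $P$ has at least $120$ runs. For
$0\le i\le n$ and $0\le j\le m$, we compute a set $S(i,j)$ of pairs $(\ell,k)$.
The only \emph{candidate} for the cell $(0,0)$ is the pair $(0,0)$. The
candidates for any other cell $(i,j)$ are
\begin{itemize}
\item the pairs in $S(i-1,j)$ and in $S(i,j-1)$, as far as these cells exist,
and
\item if $X[i]=Y[j]=a$, the pairs $(\ell+1,\delta(k,a))$ with
$(\ell,k)\in S(i-1,j-1)$ and $\delta(k,a)<r$.
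\end{itemize}
Let $\ell^*$ be the largest first component of a candidate. We discard the
candidates with $\ell<\ell^*-3$. For each of the at most four remaining values
of $\ell$, we shrink the set of associated states by Lemma~\ref{lem:rep}. The
result is $S(i,j)$. Each cell takes $O(\log r)$ time. We output the largest
first component in $S(n,m)$.

By induction, every candidate $(\ell,k)$ at $(i,j)$ is the length and the state
of some $P$-free common subsequence of $X[1..i]$ and $Y[1..j]$. So the output is
at most the optimum $L$.

Call $(\ell,k)$ \emph{good} at $(i,j)$ if some common subsequence $z$ of
$X[i+1..n]$ and $Y[j+1..m]$ makes $P[1..k]\,z$ $P$-free and satisfies
$\ell+|z|=L$. The candidate at $(0,0)$ is good.

If some candidate $(\ell,k)$ at $(i,j)$ is good, with witness $z$, then $S(i,j)$
contains a good pair. Indeed, let $u$ be a $P$-free common subsequence of
$X[1..i]$ and $Y[1..j]$ of length $\ell^*$. Then $uz$ is a common subsequence of
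$X$ and $Y$, and Lemma~\ref{lem:delete} gives $L\ge\ell^*+|z|-3$. Thus
$\ell\ge\ell^*-3$, and Lemma~\ref{lem:rep} retains a pair $(\ell,k')$ with the
same witness.

Finally, let $(\ell,k)\in S(i,j)$ be good, where $(i,j)\ne(n,m)$, and fix
embeddings of its witness $z$. If $X[i+1]$ exists and is unused, the pair is a
good candidate at $(i+1,j)$. The same holds for $Y[j+1]$ and $(i,j+1)$.
Otherwise $z$ starts with $a=X[i+1]=Y[j+1]$, and $(\ell+1,\delta(k,a))$ is a
good candidate at $(i+1,j+1)$. Hence $S(n,m)$ contains a good pair, and its
first component is $L$. An optimal string is recovered by storing a predecessor
with each pair.
\end{proof}

\section{Full Proofs for Section~\ref{sec:lower}}\label{app:lower}

We treat both problems together, with $\eta=+1$ for \SeqIn{} and $\eta=-1$ for
\SeqEx. A string is \emph{feasible} if it satisfies the constraint given by $P$.
We start from sets $A=\{a_1,\ldots,a_N\}$, $B=\{b_1,\ldots,b_N\}$ and
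$\{c_1,\ldots,c_R\}$ of vectors in $\{0,1\}^d$, where $R\le N$.

\subsection{Weights, the Pattern and the Gain}

We give every letter a positive integer weight, and write $\wt(z)$ for the total
weight of a string $z$. Letters have weight $1$ unless stated otherwise. In
particular, all letters of $P$ will have weight $1$. The \emph{expansion} of a
string replaces every letter $\sigma$ by $\sigma^{\wt(\sigma)}$.

\begin{lemma}\label{lem:weights}
The maximum weight of a feasible common subsequence of $X$ and $Y$ equals the
maximum length of a feasible common subsequence of their expansions.
\end{lemma}

\begin{proof}
Expanding a feasible common subsequence gives one inequality. Conversely, take a
feasible common subsequence of the expansions, and replace each of its runs
$\sigma^x$ by $\sigma^{\lceil x/\wt(\sigma)\rceil}$. In each of $X$ and $Y$, the
run uses copies of at least $\lceil x/\wt(\sigma)\rceil$ original positions.
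Different runs use different original positions, in the right order. So the
result is a common subsequence of $X$ and $Y$, and its weight is at least the
original length. Neither transformation changes the subsequence formed by the
letters of $P$, so feasibility is preserved.
\end{proof}

We extend the vectors to dimension $D=2d+3$ by setting
\[
\hat a=1^{d+1}\,0\,a\,0,\qquad \hat b=1^{d+1}\,0\,b\,0,\qquad
\hat c=0^{d+1}\,1\,c\,1 .
\]
This does not affect which triples are orthogonal. Let $e_1e_2\cdots$ be the
infinite bit sequence $\hat c_1\cdots\hat c_R\,111\cdots$. In this sequence,
$d+1$ consecutive zeros appear only at the beginning of some $\hat c_k$.

For a bit $c$, let $\mathsf{C}_P(c)=c$ in the case of inclusion, and
$\mathsf{C}_P(c)=c\,\$$ in the case of exclusion. Let $\lambda\in\{1,2\}$ be the
length of this string. Define
\[
T=\mathsf{C}_P(e_1)\,\mathsf{C}_P(e_2)\cdots,\qquad M=\lambda RD .
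\]
The pattern is $P=T[1..M]$ for inclusion, and $P=T[1..M+1]$ for exclusion.

For $k\ge0$, let $\pos(k,z)$ be the largest $k'\ge k$ for which $T[k+1..k']$ is
a subsequence of $z$. Set
\[
\gain(k,z)=\wt(z)+\eta\,(\pos(k,z)-k).
\]
Clearly, $\gain(k,z)\le2\wt(z)$. Since $\pos$ is computed by greedy embedding,
\[
\gain(k,zz')=\gain(k,z)+\gain(\pos(k,z),z').
\]
A string $Z$ is feasible if and only if $\eta\pos(0,Z)\ge\eta M$. Hence every
feasible $Z$ satisfies
\begin{equation}\label{eq:gain}
\wt(Z)\le\gain(0,Z)-\eta M .
\end{equation}
If $\pos(0,Z)=M$, then $Z$ is feasible and equality holds.

\subsection{Aligning Blocks}

Let $X_1,\ldots,X_s$ and $Y_1,\ldots,Y_t$ be strings, where $s\le t$. Take two
new letters $\#$ and $\diamond$, called \emph{separators}, of a common weight
$W>4\max_i\wt(X_i)$. Put $E=(s+t+1)W$. The \emph{combination} of the two lists
is the pair of strings
\[
X=\diamond^t\ \#\,X_1\diamond\#\,X_2\diamond\#\cdots X_s\diamond\#\ \diamond^t,
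\qquad
Y=\#\,Y_1\diamond\#\,Y_2\diamond\#\cdots Y_t\diamond\# .
\]
An \emph{aligned choice} consists of an offset $j\in\{0,\ldots,t-s\}$ and, for
each $i\in[s]$, a common subsequence $Z_i$ of $X_i$ and $Y_{j+i}$.

\begin{lemma}\label{lem:align}
(1) For every aligned choice, $X$ and $Y$ have a common subsequence that
consists of $Z_1\cdots Z_s$ and of separators of total weight $E$.\\
(2) Let $g\ge0$. Suppose that $\gain(k,z)\le g$ for every $k$ and every common
subsequence $z$ of any $X_i$ and any $Y_j$. Then $\gain(k,Z)\le E+sg$ for every
$k$ and every common subsequence $Z$ of $X$ and $Y$. If equality holds, then
erasing the separators from $Z$ leaves $Z_1\cdots Z_s$ for an aligned choice,
and each $Z_i$ has gain $g$ at the position $\pos(k,Z_1\cdots Z_{i-1})$.
\end{lemma}

\begin{proof}
(1) Take $\diamond^j\,\#\,Z_1\diamond\#\cdots Z_s\diamond\#\,\diamond^{t-s-j}$.

(2) Fix embeddings of $Z$ into $X$ and $Y$. Let $\nu$ be the number of unmatched
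letters among the $\#$'s of $X$ and the $\diamond$'s of $Y$. The separators in
$Z$ then have weight $E-\nu W$, and they do not affect $\pos$. Let $Z_i$ be the
part of $Z$ that is embedded into $X_i$.

Call $i$ \emph{clean} if the two $\#$'s around $X_i$ are matched to consecutive
$\#$'s of $Y$. In that case, $Z_i$ is a common subsequence of $X_i$ and a single
$Y_j$, so its gain is at most $g$. If $i$ is not clean, there are two
possibilities. Either one of the two $\#$'s is unmatched, which affects at most
two indices. Or their partners enclose at least two $\diamond$'s of $Y$, of
which at most one is matched. So at most $2\nu$ indices are not clean, and each
of them has gain less than $W/2$.

If $\nu\ge1$, it follows that $\gain(k,Z)<E+sg$. If $\nu=0$, all indices are
clean. They then share one offset, and the claim follows by adding up the gains.
\end{proof}

\subsection{Coordinate and Vector Gadgets}

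For inclusion, we put $g=3$ and
\[
\mathsf{C}_X(0)=0\tf1\tx\ty,\quad \mathsf{C}_X(1)=0\tf1\ty,\quad
\mathsf{C}_Y(0)=1\ty\tx0\tf,\quad \mathsf{C}_Y(1)=1\tx0\tf .
\]
For exclusion, we put $g=19$, $H=\$^5\,0^5\,1^5\,\$^5$ and
\[
\mathsf{C}_X(0)=1\tx\ty H,\quad \mathsf{C}_X(1)=1\ty H,\quad
\mathsf{C}_Y(0)=\ty\tx1H,\quad \mathsf{C}_Y(1)=\tx1H .
\]

\begin{lemma}\label{lem:coord}
Let $a,b\in\{0,1\}$ and $k\ge0$. Every common subsequence $z$ of
$\mathsf{C}_X(a)$ and $\mathsf{C}_Y(b)$ has $\gain(k,z)\le g$. Some $z$ attains
$g$ if and only if $k=\lambda j$ for an integer $j$ with
$a\cdot b\cdot e_{j+1}=0$. Every such $z$ has $\pos(k,z)=k+\lambda$.
\end{lemma}

\begin{proof}
\emph{Inclusion.} The common subsequences of length two are $0\tf$, together
with $1\tx$ if $a=0$, and $1\ty$ if $b=0$. None is longer, and none contains two
bits. So the gain is at most $3$, with equality exactly if $|z|=2$ and $z$
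starts with $e_{k+1}$. This is possible if and only if $e_{k+1}=0$ or $ab=0$.

\emph{Exclusion.} Suppose first that $\$01\$$ is not a subsequence of $z$. Then
an embedding of $z$ into $\mathsf{C}_X(a)$ misses one of the four runs of $H$.
So $\gain(k,z)\le|z|\le18$.

Otherwise, the first $\$$ of $z$ is followed by a $0$. It thus lies in the first
run of $H$ in both embeddings. Write $z=z'z''$, where $z''$ starts with this
$\$$. Then $z''$ is a subsequence of $H$, and $z'$ is a common subsequence of
the two prefixes before $H$. So $z'$ is empty or a single letter. The available
letters are $1$, together with $\tx$ if $a=0$, and $\ty$ if $b=0$.

In $T$, bits alternate with $\$$. Hence $z''$ advances the position by at least
$2$ from an even position, and by at least $3$ from an odd one. The string $H$
advances an even position by exactly $2$. Therefore
$\gain(k,z)\le21-2=19$. Equality holds exactly if $z''=H$, the position $k=2j$
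is even, and $z'$ is a letter other than $e_{j+1}$. Such a letter is available
if and only if $e_{j+1}=0$ or $ab=0$.
\end{proof}

For $a,b\in\{0,1\}^D$, let $\mathsf{V}_X(a)$ and $\mathsf{V}_Y(b)$ be the
combination of the lists $(\mathsf{C}_X(a[i]))_{i\in[D]}$ and
$(\mathsf{C}_Y(b[i]))_{i\in[D]}$, with separators of weight $93$. The first
string depends only on $a$, the second only on $b$, and both have weight $O(d)$.
Let $G=93(2D+1)+Dg$. The only possible offset is $0$, so
Lemmas~\ref{lem:align} and~\ref{lem:coord} yield the following.

\begin{corollary}\label{cor:vector}
Every common subsequence $z$ of $\mathsf{V}_X(a)$ and $\mathsf{V}_Y(b)$ has
$\gain(k,z)\le G$. Some $z$ attains $G$ if and only if $k=\lambda j$ for an
integer $j$ with $a[i]\,b[i]\,e_{j+i}=0$ for all $i\in[D]$. Every such $z$ has
$\pos(k,z)=k+\lambda D$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:lower}}

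\begin{proof}
\textbf{The construction.} We add a letter $\circ$ of weight $G$ and a letter
$\star$ of weight $1$, and define the blocks
\[
\mathsf{B}_X(a)=\circ\,\mathsf{V}_X(\hat a)\,\star,\qquad
\mathsf{B}_0=\circ\,\mathsf{V}_X(0^D),\qquad
\mathsf{B}_Y(b)=\mathsf{V}_Y(\hat b)\,\star\,\circ .
\]
The first list consists of $R$ copies of the dummy block $\mathsf{B}_0$, then
$\mathsf{B}_X(a_1),\ldots,\mathsf{B}_X(a_N)$, and then $R$ more dummy blocks. It
has $s=N+2R$ entries. The second list consists of $s$ copies of
$\mathsf{B}_Y(b_1)$, then $\mathsf{B}_Y(b_1),\ldots,\mathsf{B}_Y(b_N)$, and then
$s$ more copies of $\mathsf{B}_Y(b_1)$.

Let $X$ and $Y$ be the combination of these lists, with a second pair of
separators of weight $O(d)$. Let $E$ be the associated constant. We claim that
there is an orthogonal triple if and only if some feasible common subsequence
has weight greater than
\[
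\theta=E+sG-\eta M .
\]

\textbf{No orthogonal triple.} Consider a common subsequence $z$ of a block of
$X$ and a block of $Y$, and any position $k$. If $z$ contains $\circ$, then
$z=\circ$, and its gain is $G$. Otherwise, $z$ is a common subsequence of the
two vector gadgets, possibly followed by $\star$.

By Corollary~\ref{cor:vector}, a gain above $G$ requires both that $\star$ is
present and that the vector gadgets attain $G$. So the blocks are
$\mathsf{B}_X(a)$ and $\mathsf{B}_Y(b)$ for some $a\in A$ and $b\in B$. Moreover,
$k=\lambda j$ with $\hat a[i]\,\hat b[i]\,e_{j+i}=0$ for all $i\in[D]$. Both
$\hat a$ and $\hat b$ start with $d+1$ ones, so $e_{j+1}\cdots e_{j+D}$ starts
with $d+1$ zeros. It is therefore one of the vectors $\hat c_1,\ldots,\hat c_R$,
and we have found an orthogonal triple.

If there is no such triple, all gains are thus at most $G$.
Lemma~\ref{lem:align}(2) and~\eqref{eq:gain} then bound the weight of every
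feasible common subsequence by $\theta$.

\textbf{An orthogonal triple $(a_i,b_j,c_k)$.} Choose the offset $s+j-R-i$,
which lies between $0$ and $s+N$. It aligns $\mathsf{B}_X(a_i)$ with
$\mathsf{B}_Y(b_j)$. By Corollary~\ref{cor:vector}, we can make the following
aligned choice, from left to right.
\begin{itemize}
\item The first $k-1$ dummy blocks each advance the position by $\lambda D$,
with gain $G$.
\item The block $\mathsf{B}_X(a_i)$ is then read at position $\lambda D(k-1)$.
It advances the position by $\lambda D$ and, including $\star$, has gain $G+1$.
\item The last $R-k$ dummy blocks each advance the position by $\lambda D$, with
gain $G$.
\item Every other block contributes $\circ$. This has gain $G$ and does not
change the position.
\end{itemize}
Lemma~\ref{lem:align}(1) gives a common subsequence $Z$ with $\pos(0,Z)=M$ and
$\gain(0,Z)=E+sG+1$. So $Z$ is feasible and has weight $\theta+1$.

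\textbf{Size and running time.} We remove the weights by
Lemma~\ref{lem:weights}. The resulting strings $X$ and $Y$ have length $O(Nd)$,
the pattern has length $O(Rd)$, and all three are built in time $O(Nd)$. The
alphabet consists of five letters for the coordinate gadgets, four separators,
$\circ$ and $\star$, which makes $11$ letters.

Suppose that an algorithm as in the theorem exists, where we may assume
$\epsilon\le1$. Given an instance $(A,B,C)$ of $3$-OV, let
$R=\lceil N^\alpha\rceil$, and cover $C$ by $O(N^{1-\alpha})$ groups of $R$
vectors. Apply the reduction to each group. For a suitable $n=N\poly(d)$, every
resulting instance has $|X|,|Y|\le n$ and $|P|\le n^\alpha$. In total, we solve
$3$-OV in time
\[
O\bigl(N^{1-\alpha}\cdot N^{2+\alpha-\epsilon}\poly(d)\bigr)
=O\bigl(N^{3-\epsilon}\poly(d)\bigr),
\]
which contradicts the $3$-OV hypothesis.
\end{proof}

\end{document}
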